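\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Inf}{\operatorname{Inf}}

\title[Degree-free estimates for flat polynomials]
{Degree-Free Bohnenblust--Hille Estimates for Flat Complex Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46G25; Secondary 32A35, 42A05}
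\keywords{Bohnenblust--Hille inequality, flat polynomials, homogeneous polynomials, unimodular coefficients, influences}

\begin{document}

\begin{abstract}
The Bohnenblust--Hille inequality implies that a homogeneous polynomial
with uniformly small coefficients has supremum norm much larger than its
$L^2$ norm. The known constants grow with the degree, so this conclusion
is empty when the number of variables is proportional to the degree.
We prove an estimate of this kind with no dependence on the degree.
For every $\vartheta>0$ there is $c>0$ such that a complex
$m$-homogeneous polynomial $P$ in $n\ge m$ variables, whose coefficients
have modulus at most $(m/n)^{\vartheta m}\|P\|_{L^2}$, satisfies
$\|P\|_\infty\ge c\,(n/m)^c\|P\|_{L^2}$.
In particular, a flat polynomial whose nonzero coefficients are
unimodular has at most $(n/m)^{o(m)}$ terms as $n/m\to\infty$, uniformly
in $m$. We also prove an inequality with constant one for the mass that
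survives when variables are set to zero. It gives an influential variable
with a bound linear in the degree. The boundedness of the
Bohnenblust--Hille constants is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

In 1913 Bohr asked how wide the strip can be in which a Dirichlet series
converges uniformly but not absolutely \cite{Bohr}. Bohnenblust and Hille
showed in 1931 that the answer is $1/2$ \cite{BH}. Their paper constructs
polynomials with many large coefficients and small supremum norm, and it
proves an inequality that limits all such constructions. For
\[
 P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha,\qquad z\in\C^n,
\]
let $\|P\|_\infty$ be the supremum of $|P|$ on the unit polydisc $\D^n$,
and let $\|P\|_{\ell_q}$ be the $\ell_q$ norm of the coefficients.
The inequality states that
\begin{equation}\label{eq:BH}
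 \|P\|_{\ell_{2m/(m+1)}}\le D_m\|P\|_\infty ,
\end{equation}
where the optimal constant $D_m$ does not depend on $n$.

The growth of $D_m$ was reduced to exponential in \cite{DFOOS} and to
subexponential in \cite{BPS}. Pellegrino and Teixeira then proved that
\begin{equation}\label{eq:PT}
 D_m\le m^{1/2+o(1)},\qquad \liminf_{m\to\infty}D_m\ge2;
\end{equation}
see \cite{PTgrowth} and the introduction of \cite{PTrigidity}. Their
lower bound is attained with $n/m\to1$. It is not known whether $(D_m)$
is bounded. Constants independent of the degree are known when each
monomial involves a fixed number of variables \cite{MNP}. When the number
of monomials is fixed and the degree is large, \cite{PTrigidity}
determines the supports on which the constant equals $1$.

Inequality \eqref{eq:BH} can be read as a statement about \emph{flat}
polynomials, by which we mean polynomials whose supremum norm is at most
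a fixed multiple of their $\ell_2$ norm. Throughout the paper $n\ge m$ and
\[
 \lambda:=\frac nm .
\]
There are roughly $\lambda^m$ monomials of degree $m$, up to a factor
exponential in $m$. Suppose that, for some $\vartheta>0$,
\begin{equation}\label{eq:spread}
 \|P\|_{\ell_\infty}\le\lambda^{-\vartheta m}\|P\|_{\ell_2}.
\end{equation}
With $q=2m/(m+1)$ we have
$\|P\|_{\ell_2}^2\le\|P\|_{\ell_\infty}^{2-q}\|P\|_{\ell_q}^q$, and so
\eqref{eq:BH} gives
\begin{equation}\label{eq:BH-flat}
 \|P\|_{\ell_2}\le D_m\lambda^{-\vartheta}\|P\|_\infty .
\end{equation}
If $(D_m)$ is bounded, then \eqref{eq:spread} rules out flatness as soon
as $\lambda$ is large. On the other hand, an upper bound for $D_m$ that
tends to infinity, however slowly, makes \eqref{eq:BH-flat} weaker than
Parseval's identity when $\lambda$ is fixed and $m\to\infty$. Such a
bound does not even exclude polynomials with all coefficients unimodular,
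$\|P\|_\infty\le2\|P\|_{\ell_2}$, and $n/m$ arbitrarily large.

A parallel question arises on the Boolean cube. Motivated by the Fourier
entropy--influence conjecture \cite{FK}, Arunachalam, Chakraborty,
Kouck\'y, Saurabh and de Wolf asked how many terms a polynomial with
coefficients of equal modulus can have if it approximates a Boolean
function \cite{ACKSW}. They approached the question through the
Bohnenblust--Hille inequality, and the growth of the constant is again
the obstacle. Polynomial bounds for the Boolean constants are proved in
\cite{Ivanisvili,STV}.

We remove the dependence on the degree from \eqref{eq:BH-flat}, at the
price of a smaller power of $\lambda$. No assumption is made on the
support of $P$ or on the size of the individual exponents.

\begin{mainresult}\label{thm:A}
Let $n\ge m\ge1$, let $\lambda=n/m$, and let $P:\C^n\to\C$ be a nonzero
$m$-homogeneous polynomial.
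\begin{enumerate}
\item[\textup{(1)}] For every $\vartheta>0$ there are $c,C>0$, depending
only on $\vartheta$, such that \eqref{eq:spread} implies
\begin{equation}\label{eq:main}
 \|P\|_{\ell_2}\le C\lambda^{-c}\|P\|_\infty .
\end{equation}

\item[\textup{(2)}] For all $\varepsilon,\vartheta>0$ there is
$\lambda_0$, depending only on $\varepsilon$ and $\vartheta$, with the
following property. If $\lambda\ge\lambda_0$ and
$\|P\|_{\ell_2}\ge\varepsilon\|P\|_\infty$, then some coefficient of $P$
has modulus larger than $\lambda^{-\vartheta m}\|P\|_{\ell_2}$. If, in
addition, the nonzero coefficients have equal modulus, then there are
fewer than $\lambda^{2\vartheta m}$ of them.

\item[\textup{(3)}] There is an absolute constant $c_0>0$ such that, if
$|a_\alpha|=1$ for every $\alpha$ with $|\alpha|=m$, then
\[
 \|P\|_\infty\ge c_0\Bigl(\frac nm\Bigr)^{c_0}\binom{n+m-1}{m}^{1/2}.
\]
\end{enumerate}
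\end{mainresult}

Homogenization preserves the coefficients and the supremum norm, so the
theorem also applies to polynomials of degree at most $m$, with $n+1$ in
place of $n$.

Theorem~\ref{thm:A} falls short of the boundedness of $(D_m)$, and it
does not improve the upper bound in \eqref{eq:PT}. Hypothesis
\eqref{eq:spread} restricts every coefficient, whereas \eqref{eq:BH} must
also control small coefficients in the presence of large ones. Moreover,
our exponent $c$ comes from a compactness argument and is not explicit.

\begin{remark}\label{rem:chain}
Let $U$ be a unitary $k\times k$ matrix with entries of modulus
$k^{-1/2}$, and consider the classical chain
\[
 Q(z^1,\ldots,z^m)=\frac1k\,\mathbf 1^{\mathsf T}
 \operatorname{diag}(z^1)\,U\operatorname{diag}(z^2)\,U\cdots
 U\operatorname{diag}(z^m)\,\mathbf 1,\qquad z^j\in\C^k .
\]
It has $k^m$ coefficients of equal modulus, $\|Q\|_\infty\le1$, and
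$\|Q\|_{\ell_2}=k^{-1/2}$. For $\vartheta\le1/2$ and integer $\lambda$,
take $k=\lceil\lambda^{2\vartheta}\rceil$ and regard $Q$ as a polynomial
on $\C^{\lambda m}$. Then \eqref{eq:spread} holds, so the exponent $c$ in
\eqref{eq:main} cannot exceed $\vartheta$.

The theorem fails for the supremum norm on $[-1,1]^n$. Take $k$ a power
of $2$, $U$ real, and $Q$ of degree $4\ell$, and put
$P=Q\prod_{j=1}^{\ell}(x_j^2-y_j^2)$. Then $m=6\ell$, $\lambda\le k$, and
\eqref{eq:spread} holds with $\vartheta=1/3$. The real supremum norm of
$P$ is at most $1$, while $\|P\|_{\ell_2}=2^{\ell/2}k^{-1/2}$ tends to
infinity with $\ell$.
\end{remark}

The second result has explicit constants. For $s\ge0$ and $1\le i\le n$, put
\[
 \mathcal R_P(s):=\min_{\substack{Y\subset\{1,\ldots,n\}\\|Y|\le s}}\;
 \sum_{\alpha:\ \alpha_j=0\ \text{for all}\ j\in Y}|a_\alpha|^2,
 \qquad
 \Inf_i(P):=\sum_{\alpha:\ \alpha_i>0}|a_\alpha|^2 .
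\]
Thus $\mathcal R_P(s)$ is the least mass that remains after at most $s$
variables are set to zero.

\begin{mainresult}\label{thm:B}
Let $P$ be a nonzero homogeneous polynomial of positive degree, each of
whose monomials involves at most $d$ variables.
\begin{enumerate}
\item[\textup{(1)}] We have
\begin{equation}\label{eq:B}
 \sum_{k=0}^{\infty}\mathcal R_P(kd)\le\|P\|_\infty^2 .
\end{equation}
The constant $1$ is optimal.

\item[\textup{(2)}] Some variable satisfies
\[
 \Inf_i(P)\ge\frac{\|P\|_{\ell_2}^4}{2d\,\|P\|_\infty^2}.
\]
\end{enumerate}
\end{mainresult}

Part~(2) is a polydisc counterpart of the Aaronson--Ambainis conjecture
\cite{AA}. On the Boolean cube that conjecture was recently proved by
Turturean, with the bound $c\operatorname{Var}(f)^{5/2}/d^6$ for degree
$d$ \cite{Turturean}; see also \cite{BDST}. In the homogeneous complex
case the dependence on $d$ is linear, and $d$ counts variables rather than
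degree. The proof extends the exposed-pair lemma of
\cite[Lemma~2.2]{PTrigidity} from one pair of exponents to all pairs with
disjoint supports.

\section{Auxiliary results}\label{sec:auxiliary}

We study $P$ through its powers. If the coefficients of $P$ are small,
then a typical monomial of $P^N$ involves many distinct variables. This
forces $|P|$ to vary in many coordinate directions at the points that
carry the $L^{2N}$ norm. A random perturbation of these points then
increases $|P|$ by a fixed factor, at a cost in measure that is
exponential in $N$ and independent of $m$. The first step is in the
spirit of the counting arguments for spread families \cite{ALWZ}. The
last step uses Herglotz kernels, as in the classical proofs of
Bernstein-type inequalities.

Let $\mu_n$ be normalized Haar measure on $\T^n$, and let
$\|\cdot\|_{L^q}$ be the corresponding norms, so that
$\|P\|_{L^2}=\|P\|_{\ell_2}$. For a multi-index $\gamma$, let $|\gamma|_0$
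be the number of its nonzero entries. For $P\ne0$ and an integer $N\ge1$,
write
\[
 P^N=\sum_{|\gamma|=Nm}b_\gamma z^\gamma,
 \qquad
 S_N(P):=\frac{\sum_\gamma|\gamma|_0\,|b_\gamma|^2}{\sum_\gamma|b_\gamma|^2}.
\]

\begin{lemma}\label{lem:count}
Suppose that $\lambda>1$ and that $P\neq0$ satisfies \eqref{eq:spread}.
For $1\le N\le\lambda^{\vartheta/2}$,
\[
 S_N(P)\ge\Bigl(\vartheta-\frac{\log(2e)}{\log\lambda}\Bigr)Nm .
\]
\end{lemma}

\begin{proof}
Normalize $\|P\|_{\ell_2}=1$. Then
$\sum_\gamma|b_\gamma|^2=\|P\|_{L^{2N}}^{2N}\ge1$.
An integer $j\ge0$ is an ordered sum of $N$ nonnegative integers in at
most $N^j$ ways. Hence $\gamma$ is an ordered sum of $N$ multi-indices in
at most $N^{Nm}$ ways, and
\[
 |b_\gamma|^2\le N^{2Nm}\lambda^{-2\vartheta Nm}\le\lambda^{-\vartheta Nm}.
\]
Since $n=\lambda m$,
\[
 \sum_{|\gamma|=Nm}\lambda^{-|\gamma|_0}
 \le2^{Nm}\sum_{\gamma}2^{-|\gamma|}\lambda^{-|\gamma|_0}
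 =2^{Nm}\Bigl(1+\frac1\lambda\Bigr)^n\le(2e)^{Nm},
\]
where the second sum runs over all multi-indices. Jensen's inequality gives
\[
 \lambda^{-S_N(P)}
 \le\frac{\sum_\gamma\lambda^{-|\gamma|_0}|b_\gamma|^2}{\sum_\gamma|b_\gamma|^2}
 \le\lambda^{-\vartheta Nm}(2e)^{Nm}.
\]
Take logarithms.
\end{proof}

For a polynomial $u$ in one variable, integers $N\ge J\ge2$, and
$\xi\in\T$ with $u(\xi)\ne0$, put
\begin{equation}\label{eq:x}
 x_{J,N}(u;\xi):=\min\Bigl\{1,\;N\max_{|w|\le1-1/J}
 \Bigl(\Re\frac{u(w)}{u(\xi)}-1\Bigr)_+\Bigr\}.
\end{equation}
Put $x_{J,N}(u;\xi)=0$ if $u(\xi)=0$. This quantity measures how much $u$
can be increased by moving $\xi$ into the disc.

We use standard facts on the Hardy space $H^2$ of the disc \cite{Duren}:
radial limits exist almost everywhere, they are almost everywhere nonzero
unless the function vanishes identically, and the radial maximal operator
is bounded from $H^2$ to $L^2(\T)$. We also use that an inner function
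$\sum_j c_jw^j$ with $\sum_j j|c_j|^2<\infty$ is a finite Blaschke
product \cite{NSinner}.

\begin{lemma}\label{lem:one-variable}
For every $D\ge1$ there is an integer $J\ge2$ such that, for every
$N\ge J$ and every polynomial $u$ with $u^N=\sum_{j\ge0}c_jw^j$,
\begin{equation}\label{eq:one-variable}
 \int_\T x_{J,N}(u;\xi)^2\,|u(\xi)|^{2N}\,d\mu_1(\xi)
 \ge\frac1J\sum_{j\ge1}\Bigl(1-\frac jD\Bigr)|c_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for every $J$ the inequality fails for some $N_J\ge J$ and
some $u_J$. Put $\phi_J=u_J^{N_J}$ and $x_J=x_{J,N_J}(u_J;\cdot)$. After
multiplying $u_J$ by a constant, we may assume that $\|\phi_J\|_{H^2}=1$
and $\phi_J(0)\ge0$. The right-hand side of \eqref{eq:one-variable} is
positive, so
\[
 \phi_J=\sqrt{1-t_J^2}+t_J\psi_J,\qquad
 0<t_J\le1,\quad\psi_J(0)=0,\quad\|\psi_J\|_{H^2}=1,
\]
where
\begin{equation}\label{eq:failure}
 \sum_{j\ge1}j\,|\widehat{\psi_J}(j)|^2\le D,
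 \qquad
 \int_\T x_J^2\,|\phi_J|^2\,d\mu_1\le\frac{t_J^2}{J}.
\end{equation}

The first bound in \eqref{eq:failure} makes $(\psi_J)$ precompact in
$H^2$. Along a subsequence, $t_J\to t\in[0,1]$ and $\psi_J\to\psi$ in
$H^2$, where $\psi(0)=0$, $\|\psi\|_{H^2}=1$ and
$\sum_j j|\widehat\psi(j)|^2\le D$. Thus
$\phi_J\to\phi:=\sqrt{1-t^2}+t\psi$ in $H^2$, and $\|\phi\|_{H^2}=1$.
Every zero of $\phi_J$ has multiplicity at least $N_J$, and
$N_J\to\infty$. By Hurwitz's theorem, $\phi$ has no zeros in $\D$.

By the maximal theorem and the second bound in \eqref{eq:failure}, we may
pass to a further subsequence so that, for almost every $\xi\in\T$:
\begin{itemize}
\item $\psi$ extends continuously to the segment $[0,\xi]$, and
$\psi_J\to\psi$ uniformly on this segment;
\item $\phi(\xi)\ne0$ and $x_J(\xi)/t_J\to0$.
\end{itemize}
Fix such a $\xi$ and any $w\in\D$. On the path from $\xi$ to $0$ to $w$,
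the functions $\phi_J$ converge uniformly to the continuous, nonvanishing
function $\phi$. For large $J$, let $v_J$ be the increment of
$\log\phi_J$ along this path. Then
\[
 \frac{u_J(w)}{u_J(\xi)}=e^{v_J/N_J}.
\]
Moreover $v_J/t_J$ converges to a limit $v$, with
\[
 \Re v=
 \begin{cases}
  t^{-1}\log\bigl(|\phi(w)|/|\phi(\xi)|\bigr),&t>0,\\[1mm]
  \Re\bigl(\psi(w)-\psi(\xi)\bigr),&t=0.
 \end{cases}
\]
For large $J$ we have $|w|\le1-1/J$ and $x_J(\xi)<1$, so \eqref{eq:x} gives
\[
 \frac{x_J(\xi)}{t_J}\ge\frac{N_J\bigl(\Re e^{v_J/N_J}-1\bigr)}{t_J}
 \longrightarrow\Re v .
\]
Therefore $\Re v\le0$, for almost every $\xi\in\T$ and every $w\in\D$.

If $t=0$, integration in $\xi$ gives $\Re\psi(w)\le0=\Re\psi(0)$ on $\D$.
The maximum principle forces $\psi=0$, a contradiction.

If $t>0$, then $\sup_\D|\phi|\le|\phi(\xi)|$ for almost every $\xi$.
Hence $\phi$ is bounded and has constant modulus almost everywhere on
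$\T$, so it is inner. Since $\sum_j j|\widehat\phi(j)|^2<\infty$, it is a
finite Blaschke product. It has no zeros, so it is constant. This
contradicts $t\psi\ne0$.
\end{proof}

For a probability measure $\tau$ on $\T$ and $y\in\T$, let $\tau_y$ be the
image of $\tau$ under multiplication by $y$. The next lemma bounds the
cost of a random perturbation that may depend on the whole initial point.

\begin{lemma}\label{lem:transfer}
Let $\tau$ be a probability measure on $\T$ and let $E\subset\T^n$ be a
Borel set of positive measure. For $z\in E$, let
$\nu_z=\bigotimes_{i=1}^n\nu_{z,i}$, where
$\nu_{z,i}=h_{z,i}\,\tau_{z_i}$ are probability measures whose densities
are jointly Borel and satisfy
\[
 \sum_{i=1}^n\int_\T(h_{z,i}-1)^2\,d\tau_{z_i}\le A .
\]
Then, for every polynomial $P$ and every $q\ge2$,
\[
 \frac1{\mu_n(E)}\int_E\int_{\T^n}|P|\,d\nu_z\,d\mu_n(z)
 \le\Bigl(\frac{e^A}{\mu_n(E)}\Bigr)^{1/q}\|P\|_{L^q}.
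\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the law of $(z,\xi)$, where $z$ has law $\mu_n$ and, given
$z$, the point $\xi$ has law $\bigotimes_i\tau_{z_i}$. By rotation
invariance, $\xi$ has law $\mu_n$. Put
\[
 h(z,\xi)=\frac{\mathbf 1_E(z)}{\mu_n(E)}\prod_{i=1}^nh_{z,i}(\xi_i).
\]
Then $\int h\,d\Omega=1$. Since
$\int h_{z,i}^2\,d\tau_{z_i}=1+\int(h_{z,i}-1)^2\,d\tau_{z_i}$, we also
have $\int h^2\,d\Omega\le e^A/\mu_n(E)$. With $q'=q/(q-1)$, H\"older's
inequality gives
\[
 \int|P(\xi)|\,h\,d\Omega
 \le\|P\|_{L^q}\|h\|_{L^{q'}(\Omega)}
 \le\|P\|_{L^q}\|h\|_{L^1(\Omega)}^{1-2/q}\|h\|_{L^2(\Omega)}^{2/q}.
 \qedhere
\]
\end{proof}

We now describe the perturbation. Fix $J\ge2$, a point $z\in\T^n$, points
$w_i$ with $|w_i|\le1-1/J$, and weights $p_i\in[0,1]$. For
$\sigma,\zeta\in\C$, define linear functionals on polynomials in one
variable by
\[
 L_iu=u(z_i)+\sigma\bigl(u(0)-u(z_i)\bigr)
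      +\zeta p_i\bigl(u(w_i)-u(z_i)\bigr),
\]
and put
\begin{equation}\label{eq:Phi}
 \Phi(\sigma,\zeta):=(L_1\otimes\cdots\otimes L_n)P .
\end{equation}
This is a polynomial in $(\sigma,\zeta)$ with $\Phi(0,0)=P(z)$.

\begin{lemma}\label{lem:kernels}
Let $P$ be $m$-homogeneous and put $t=1/(100Jm)$.
\begin{enumerate}
\item[\textup{(1)}] Let $\sigma,\zeta\in\C$ with $|\sigma|,|\zeta|\le t$.
There are a probability measure $\tau$, depending only on $m$ and
$\sigma$, and probability measures $\nu_i=h_i\tau_{z_i}$ such that
\begin{equation}\label{eq:chi}
 \int_\T(h_i-1)^2\,d\tau_{z_i}\le\frac{p_i^2}{m}
\end{equation}
and
\[
 |\Phi(\sigma,\zeta)|\le2\int_{\T^n}|P|\,d(\nu_1\otimes\cdots\otimes\nu_n).
\]

\item[\textup{(2)}] If $\sigma=s^2t$ and $\zeta=st$ with $0<s\le1$, the
same holds with $1$ in place of the factor $2$.
\end{enumerate}
In both cases $h_i(\xi)$ is a Borel function of $(z_i,w_i,p_i,\xi)$.
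\end{lemma}

\begin{proof}
Let $H(y)=(1+y)/(1-y)$. For $y\in\D$ and $\beta\in\C$,
\begin{equation}\label{eq:herglotz}
 \int_\T\xi^j\,\Re\bigl(\beta H(y\bar\xi)\bigr)\,d\mu_1(\xi)
 =\begin{cases}\Re\beta,&j=0,\\ \beta y^j,&j\ge1.\end{cases}
\end{equation}

\textup{(1)} Put $r=1-1/(2m)$, so that $r^m\ge1/2$. For $\xi\in\T$, write
$y=rz_i\bar\xi$ and $\delta=|1-y|\le2$, and define
\begin{align*}
 k_i^0(\xi)&=\Re\bigl[H(y)+\sigma\bigl(H(0)-H(y)\bigr)\bigr],\\
 k_i(\xi)&=k_i^0(\xi)+\Re\bigl[\zeta p_i\bigl(H(rw_i\bar\xi)-H(y)\bigr)\bigr].
\end{align*}
We have $\Re H(y)=(1-r^2)/\delta^2\ge1/(2m\delta^2)$. For $|w|\le1-1/J$,
\[
 |H(rw\bar\xi)-H(y)|\le2J+\frac2\delta\le\frac{6J}{\delta}\le\frac{12J}{\delta^2}.
\]
Since $12Jt\le1/(8m)$, both $k_i^0$ and $k_i$ are at least
$1/(4m\delta^2)$. By \eqref{eq:herglotz}, both have integral $1$. The
function $k_i^0$ depends only on $z_i\bar\xi$, so $k_i^0\mu_1=\tau_{z_i}$
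for a probability measure $\tau$ determined by $m$ and $\sigma$.

Put $\nu_i=k_i\mu_1$ and $h_i=k_i/k_i^0$. Then
\[
 \int_\T(h_i-1)^2\,d\tau_{z_i}
 =\int_\T\frac{(k_i-k_i^0)^2}{k_i^0}\,d\mu_1
 \le4m(6Jtp_i)^2\le\frac{p_i^2}{m}.
\]
By \eqref{eq:herglotz}, $\int u\,d\nu_i=L_i\bigl(u(r\,\cdot)\bigr)$ for
every polynomial $u$. Homogeneity therefore gives
\[
 \int_{\T^n}P\,d(\nu_1\otimes\cdots\otimes\nu_n)=r^m\Phi(\sigma,\zeta),
\]
which proves (1).

\textup{(2)} Now no dilation is needed. Take
$\tau=(1-\sigma)\delta_1+\sigma\mu_1$ and
\[
 \nu_i=(1-\sigma-\zeta p_i)\,\delta_{z_i}
 +\bigl(\sigma+\zeta p_i\Re H(w_i\bar\xi)\bigr)\mu_1 .
\]
This is a probability measure with $\int u\,d\nu_i=L_iu$. The function
$\Re H(w_i\bar\xi)$ takes values in $[0,2J]$ and has integral $1$. Since
$\zeta^2/\sigma=t$,
\[
 \int_\T(h_i-1)^2\,d\tau_{z_i}
 \le\zeta^2p_i^2\Bigl(\frac1{1-\sigma}+\frac{2J}{\sigma}\Bigr)
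 \le(2t^2+2Jt)\,p_i^2\le\frac{p_i^2}{m}.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec:proofA}

The main step applies to every homogeneous polynomial.

\begin{proposition}\label{prop:growth}
For every $0<\eta\le1$ there are $\kappa>0$, $C_0>0$ and an integer
$K\ge2$, depending only on $\eta$, with the following property. If
$P:\C^n\to\C$ is nonzero and $m$-homogeneous, $N\ge C_0\log(2\lambda)$ is
an integer, and $S_N(P)\ge\eta Nm$, then
\[
 \|P\|_{L^{2KN}}\ge(1+\kappa)\|P\|_{L^{2N}} .
\]
\end{proposition}

\begin{proof}
Let $J$ be given by Lemma~\ref{lem:one-variable} with $D=2/\eta$, and put
\[
 a=\frac{\eta}{2J},\qquad b=\frac{a}{200J},\qquad \kappa=\frac{b^2}{640}.
\]
Choose $K\ge5$ with $e^{3/K}\le(1+2\kappa)/(1+\kappa)$. Choose $C_0$ so
that, for every $\lambda\ge1$, the condition $N\ge C_0\log(2\lambda)$
implies
\begin{equation}\label{eq:N-large}
 N\ge J,\qquad e^{-2\kappa N}\le\frac{a}{4\lambda}.
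\end{equation}
Normalize $\|P\|_{L^{2N}}=1$, so that $\omega:=|P|^{2N}\mu_n$ is a
probability measure. We may assume that $\|P\|_{L^{2KN}}\le2$, since
otherwise there is nothing to prove.

\smallskip\noindent
\emph{Step 1: a set of points at which $P$ can be increased.}
For $z\in\T^n$, let $u_{z,i}(w)$ be the value of $P$ at the point obtained
from $z$ by replacing $z_i$ with $w$. Put
\[
 x_i(z)=x_{J,N}(u_{z,i};z_i),\qquad
 X(z)=\frac1{Nm}\sum_{i=1}^nx_i(z)^2 .
\]
Apply \eqref{eq:one-variable} in the $i$th variable and integrate in the
others. This gives
\[
 \int_{\T^n}x_i^2\,d\omega
 \ge\frac1J\sum_{\gamma:\ \gamma_i\ge1}\Bigl(1-\frac{\gamma_i}{D}\Bigr)|b_\gamma|^2 .
\]
Summing over $i$, and using $|\gamma|=Nm$ and $\sum_\gamma|b_\gamma|^2=1$,
we obtain
\[
 \int_{\T^n}X\,d\omega\ge\frac{S_N(P)-Nm/D}{JNm}\ge a .
\]
Since $0\le X\le\lambda$, it follows that
$\omega\{X\ge a/2\}\ge a/(2\lambda)$. Also
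$\omega\{|P|<1-\kappa\}\le e^{-2\kappa N}$. By \eqref{eq:N-large}, the set
\[
 E=\{z\in\T^n:\ X(z)\ge a/2,\ |P(z)|\ge1-\kappa\}
\]
satisfies $\omega(E)\ge a/(4\lambda)\ge e^{-N}$. Cauchy--Schwarz gives
\[
 \omega(E)\le\mu_n(E)^{1/2}\|P\|_{L^{4N}}^{2N}\le\mu_n(E)^{1/2}\,4^N,
\]
and hence
\begin{equation}\label{eq:E}
 \mu_n(E)\ge e^{-5N}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the perturbation.}
For $z\in E$, let $w_i(z)$ be a Borel choice of a point of the disc
$|w|\le1-1/J$ at which $\Re\bigl(u_{z,i}(w)/P(z)\bigr)$ is largest. Put
\[
 p_i(z)=\frac{a}{2X(z)}\,x_i(z).
\]
Then $0\le p_i\le x_i\le1$ and
\begin{equation}\label{eq:p}
 \sum_{i=1}^np_i^2\le\sum_{i=1}^np_ix_i=\frac{aNm}{2}\le Nm .
\end{equation}
Let $\Phi_z$ be the polynomial \eqref{eq:Phi} built from these data, and define
\[
 \Psi(\sigma,\zeta)=\frac1{\mu_n(E)}\int_E
 \frac{|P(z)|}{P(z)}\,\Phi_z(\sigma,\zeta)\,d\mu_n(z).
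\]
This is a polynomial in $(\sigma,\zeta)$.

Put $t=1/(100Jm)$. By \eqref{eq:chi} and \eqref{eq:p}, the measures of
Lemma~\ref{lem:kernels} satisfy the hypothesis of
Lemma~\ref{lem:transfer} with $A=N$. We take $q=2KN$. In view of
\eqref{eq:E}, the two parts of Lemma~\ref{lem:kernels} give
\begin{align}
 |\Psi(\sigma,\zeta)|&\le2e^{3/K}\|P\|_{L^{2KN}}\le8,
 &&|\sigma|,|\zeta|\le t,\label{eq:complex-bound}\\
 |\Psi(s^2t,st)|&\le e^{3/K}\|P\|_{L^{2KN}},
 &&0<s\le1.\label{eq:real-bound}
\end{align}

\smallskip\noindent
\emph{Step 3: the first-order gain.}
Write
\[
 \Psi(\sigma,\zeta)=\sum_{j,k\ge0}A_{jk}(\sigma/t)^j(\zeta/t)^k .
\]
By \eqref{eq:complex-bound} and Cauchy's estimates, $|A_{jk}|\le8$. The
constant term $A_{00}$ is the mean of $|P|$ on $E$, so $A_{00}\ge1-\kappa$.

Next,
\[
 \partial_\zeta\Phi_z(0,0)=\sum_{i=1}^np_i\bigl(u_{z,i}(w_i)-P(z)\bigr).
\]
If $p_i>0$, then $x_i>0$, and \eqref{eq:x} gives
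$\Re\bigl(u_{z,i}(w_i)/P(z)-1\bigr)\ge x_i/N$. By \eqref{eq:p},
\[
 \Re A_{01}\ge t(1-\kappa)\,\frac{am}{2}=(1-\kappa)b .
\]
For $0<s\le1/2$, the remaining terms of $\Psi(s^2t,st)$ contribute at most
\[
 8\Bigl(\frac1{(1-s^2)(1-s)}-1-s\Bigr)\le40s^2
\]
in modulus. With $s=b/80$, we conclude that
\[
 \Re\Psi(s^2t,st)\ge(1-\kappa)(1+bs)-40s^2
 \ge1+\frac{b^2}{160}-2\kappa=1+2\kappa .
\]
Now \eqref{eq:real-bound} and the choice of $K$ give
$\|P\|_{L^{2KN}}\ge1+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\textup{(1)} Since $\lambda\ge1$, decreasing $\vartheta$ weakens
\eqref{eq:spread}, so we may assume $\vartheta\le1$. Let $\kappa$, $C_0$
and $K$ be given by Proposition~\ref{prop:growth} with
$\eta=\vartheta/2$, and put
\[
 c=\frac{\vartheta\log(1+\kappa)}{4\log K},\qquad
 N_0=\lceil C_0\log(2\lambda)\rceil .
\]
Choose $\lambda_1>1$, depending only on $\vartheta$, such that
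$\lambda\ge\lambda_1$ implies
\[
 \frac{\log(2e)}{\log\lambda}\le\frac\vartheta2,
 \qquad N_0\le\lambda^{\vartheta/4}.
\]
For $\lambda<\lambda_1$, Parseval's identity gives \eqref{eq:main} with
$C=\lambda_1^c$.

Let $\lambda\ge\lambda_1$, and let $\ell$ be the least integer with
$K^\ell N_0>\lambda^{\vartheta/2}$. Then $K^\ell>\lambda^{\vartheta/4}$,
so $(1+\kappa)^\ell\ge\lambda^c$. For $N=K^jN_0$ with $0\le j<\ell$,
Lemma~\ref{lem:count} gives $S_N(P)\ge\eta Nm$. Applying
Proposition~\ref{prop:growth} to each of these values of $N$, we obtain
\[
 \|P\|_\infty\ge\|P\|_{L^{2K^\ell N_0}}
 \ge(1+\kappa)^\ell\|P\|_{L^{2N_0}}
 \ge\lambda^c\|P\|_{\ell_2}.
\]

\textup{(2)} Choose $\lambda_0$ with $C\lambda_0^{-c}<\varepsilon$. Then
\eqref{eq:main} fails for $P$, so \eqref{eq:spread} fails as well. If $P$
has $T$ nonzero coefficients, all of the same modulus, then
$\|P\|_{\ell_\infty}=T^{-1/2}\|P\|_{\ell_2}$, and therefore
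$T<\lambda^{2\vartheta m}$.

\textup{(3)} The number of coefficients is
$\binom{n+m-1}{m}\ge n^m/m!\ge\lambda^m$. Hence \eqref{eq:spread} holds
with $\vartheta=1/2$, and (1) applies. Take $c_0=\min\{c,1/C\}$.
\end{proof}

\section{Proof of Theorem B}\label{sec:proofB}

Multiplication by $P$ and by $\overline P$ have the same effect on
$L^2(\T^n)$ norms. We compare the two on the powers of $P$, and estimate
the nonanalytic part of $\overline PP^k$ through frequencies that have a
unique representation. The corresponding comparison in the Fock space is
the identity of Newman and Shapiro \cite{NSfock}, which implies
Bombieri's inequality \cite{BBEM}.

\begin{proof}
\textup{(1)} Let $m$ be the degree of $P$, and for $k\ge0$ put
\[
 M_k=\|P^k\|_{L^2}^2,\qquad \rho_k=\frac{M_{k+1}}{M_k}.
\]
Then $\rho_0=\|P\|_{\ell_2}^2=\mathcal R_P(0)$ and
$\rho_k\le\|P\|_\infty^2$.

Fix $k\ge1$ and let $G=\overline PP^k$, so that $\|G\|_{L^2}^2=M_{k+1}$.
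Let $\Pi$ be the orthogonal projection of $L^2(\T^n)$ onto the closed
span of the analytic monomials. Since $P^{k-1}$ is analytic and
$\langle G,P^{k-1}\rangle=M_k$, Cauchy--Schwarz gives
$\|\Pi G\|_{L^2}^2\ge M_k^2/M_{k-1}$. Hence
\begin{equation}\label{eq:nonanalytic}
 \|G-\Pi G\|_{L^2}^2\le M_k(\rho_k-\rho_{k-1}).
\end{equation}

Write $P^k=\sum_\gamma b_\gamma z^\gamma$. Suppose that $|\alpha|=m$,
$|\gamma|=km$, and that no index $i$ has both $\alpha_i>0$ and
$\gamma_i>0$. The negative part of $\gamma-\alpha$ is then $\alpha$. If
$\gamma-\alpha=\gamma'-\alpha'$ with $\gamma',\alpha'\ge0$ and
$|\alpha'|=m$, then $\alpha'\ge\alpha$ coordinatewise, so
$\alpha'=\alpha$ and $\gamma'=\gamma$. Thus the Fourier coefficient of
$G$ at $\gamma-\alpha$ is exactly $b_\gamma\overline{a_\alpha}$. These
frequencies are distinct, and each has a negative entry.

If $b_\gamma\ne0$, then $\gamma$ has at most $kd$ nonzero entries. Therefore
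\[
 \|G-\Pi G\|_{L^2}^2
 \ge\sum_\gamma|b_\gamma|^2
 \sum_{\alpha:\ \alpha_i=0\ \text{whenever}\ \gamma_i>0}|a_\alpha|^2
 \ge M_k\,\mathcal R_P(kd).
\]
Together with \eqref{eq:nonanalytic}, this gives
$\mathcal R_P(kd)\le\rho_k-\rho_{k-1}$. Summing over $k$ proves
\eqref{eq:B}. Monomials attain equality.

\textup{(2)} Put $W=\|P\|_{\ell_2}^2$ and $I=\max_i\Inf_i(P)>0$. Setting
$kd$ variables to zero removes mass at most $kdI$, so
$\mathcal R_P(kd)\ge(W-kdI)_+$. By (1),
\[
 \|P\|_\infty^2\ge\sum_{k=0}^\infty(W-kdI)_+
 \ge\int_0^\infty(W-xdI)_+\,dx=\frac{W^2}{2dI}.
 \qedhere
\]
\end{proof}

\end{document}
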